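# Non-negatively curved odd GKM manifolds without the orientability hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escher, Goertsches and Searle proved that the rational cohomology of a non-negatively curved odd GKM₃ manifold splits off an odd sphere, provided that an associated graph is orientable. We compute the cohomology ring without this hypothesis, and we allow rational homology spheres in place of fixed circles. We prove that the graph is always orientable when the complex K-theory of the manifold has no 2-torsion. Under the same condition we prove Bott's rational ellipticity conjecture for even and odd GKM₄ manifolds. We also answer the question of Escher, Goertsches and Searle: a simply connected odd GKM₃ manifold can have a non-orientable graph.

## 1. Introduction

Cohomology is rational unless stated otherwise, and $b(\cdot)$ is the total Betti number. Let $T$ be a torus of rank $r$ and $S=H^*(BT)$. Except in Theorem D we assume:

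> $M$ is a closed, connected, oriented Riemannian manifold of non-negative sectional curvature, with an isometric, equivariantly formal $T$-action.

The action is *$j$-independent* if, at each component of $M^T$, any $j$ or fewer of the normal weights (listed with multiplicity) are linearly independent. Such an action is *GKM$_j$* if $M^T$ is finite, and *odd GKM$_j$* if $M^T$ consists of circles.

Suppose the action is 2-independent. We show in §2 that all fixed components are diffeomorphic to one manifold $F$. Write $\dim F=q$ and $\dim M=q+2n$. Each of the $n$ weight spaces at a fixed component is tangent to an invariant $(q+2)$-dimensional submanifold. This submanifold is *floating* or *grounded* according as it contains one or two fixed components.

The graph $\Gamma$ has the fixed components as vertices and the grounded submanifolds as edges. An edge $e$ is labelled by its weight $\alpha_e$. Put
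$$d=\text{maximal valence of }\Gamma,\qquad k=n-d,\qquad m=q+2k.$$
For any labelled graph set
$$H_T^*(\Gamma)=\{(P_v)\in\textstyle\bigoplus_v S:\ \alpha_e\mid P_v-P_w\text{ for all edges }e=vw\},\qquad H^*(\Gamma)=H_T^*(\Gamma)\otimes_S\mathbb Q .$$
Following [EGS], call $\Gamma$ *orientable* if $H^{2d}(\Gamma)\ne0$.

### Previous results

* Escher, Goertsches and Searle [EGS, Main Theorem] proved $H^*(M)\cong H^*(\Gamma)\otimes H^*(S^{2k+1})$ for odd GKM₃ actions **with orientable $\Gamma$**. They showed by example that this can fail for non-orientable $\Gamma$. They asked whether $\Gamma$ is orientable for every closed, simply connected, odd GKM₃ manifold [EGS, §5.2].
* For GKM₄ actions, Goertsches and Wiemeler [GW] proved $b(M)\le2^n$ and $H^*(M)\cong H^*(N/G)$. Here $N$ is a non-negatively curved torus manifold and $G$ is a finite group, which cannot be omitted in general. An odd version appears in [EGS], again for orientable $\Gamma$.
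* Goertsches, Konstantis and Zoller [GKZ] proved that orientability of an abstract GKM graph with free equivariant cohomology is equivalent to Poincaré duality. They also introduced the orientation double cover $\widehat\Gamma$, recalled in §3.

### New results

Call the action *spherical* if $F$ has the rational cohomology of $S^q$ with $q\geq1$ and $q\ne2$. Odd GKM actions are the case $q=1$.

**Theorem A.** *Let the action be 3-independent and spherical.*

1. *Let $\mathbb Z/2$ act on $\widehat\Gamma$ by the deck involution and on $H^m(S^m)$ by $-1$. Then, as graded $S$-algebras and graded algebras respectively,*
$$H_T^*(M)\cong\big(H_T^*(\widehat\Gamma)\otimes H^*(S^m)\big)^{\mathbb Z/2},\qquad H^*(M)\cong\big(H^*(\widehat\Gamma)\otimes H^*(S^m)\big)^{\mathbb Z/2}.$$
2. *If the complex K-theory $K^*(M)$ has no 2-torsion, then $\Gamma$ is orientable and*
$$H_T^*(M)\cong H_T^*(\Gamma)\otimes H^*(S^m),\qquad H^*(M)\cong H^*(\Gamma)\otimes H^*(S^m).$$
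3. *We have $b(M)\le 2^{d+1}$. If $\Gamma$ is not orientable, then $b(M)\le2^d$.*

The theorem of [EGS] is the case of (1) in which $q=1$ and the cover is trivial. The hypothesis of (2) does not involve the action. By the Atiyah–Hirzebruch spectral sequence, it holds whenever $H^*(M;\mathbb Z)$ has no 2-torsion.

The original implication needs only 2-independence, and it has a converse.

**Theorem B.** *Let the action be 2-independent and spherical. The following are equivalent.*

* (a) *$\Gamma$ is orientable.*
* (b) *$\Gamma$ is $d$-regular and $H_T^*(M)\cong H_T^*(\Gamma)\otimes H^*(S^m)$ as $S$-algebras.*

*For odd $q$ they are also equivalent to:*

* (c) *$H^*(M)\cong C\otimes H^*(S^{m'})$ for some graded algebra $C$ and some odd $m'$.*

**Theorem C.** *Let the action be 4-independent. Assume that it is spherical, or that $M^T$ is finite; in the latter case omit $S^m$ below. Then*
$$H^*(M)\cong\big(H^*(N)\otimes H^*(S^m)\big)^G,$$
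*where $N$ is a simply connected quotient of a product of spheres by a free linear torus action, and $G$ is a finite **2-group** acting by algebra automorphisms.*

*If $K^*(M)$ has no 2-torsion, then $G$ is trivial. If in addition $M$ is simply connected, then $M$ has the rational homotopy type of $N\times S^m$, and so is rationally elliptic.*

For finite $M^T$, the existence of $N$ and $G$ is due to [GW]. The restrictions on $G$ and the ellipticity statement are the new parts in that case.

**Theorem D.** *For every $r\ge3$ there is a closed, simply connected, odd GKM$_r$ manifold of dimension $2r+3$ whose graph $\Gamma$ is defined and non-orientable. Its cohomology does not split off an odd sphere.*

This answers the question of [EGS] as posed. We do not claim that these examples have non-negative curvature, and we do not settle the question under that additional assumption. By Theorem A, a non-negatively curved example would need 2-torsion in its K-theory.

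## 2. Faces

We use the following standard facts [AP].

* We have $b(M)=b(M^T)$ and $H^*(M)=H_T^*(M)\otimes_S\mathbb Q$.
* For a subtorus $K$, every component of $M^K$ is closed, orientable, totally geodesic and equivariantly formal. In particular it contains $T$-fixed points.
* (Chang–Skjelbred [CS].) The ring $H_T^*(M)$ embeds in $H_T^*(M^T)$. Its image is the intersection of the images of $H_T^*(M^K)$ over the subtori $K$ of codimension one.

An *$i$-face* is a component of some $M^K$, with $\operatorname{codim}K=i$, on which $T/K$ acts with finite kernel. Let $M_i$ be the union of the orbits of dimension at most $i$. It is the union of the $i'$-faces with $i'\le i$. By the Chang–Skjelbred lemma in degree zero, $M_1$ is connected, and so is its intersection with any face.

At a fixed component in an $i$-face, the weights tangent to the face span an $i$-dimensional space. Suppose the action is $j$-independent and $i<j$. Then there are exactly $i$ such weights, and any $i$ weights at a fixed component determine a unique $i$-face.

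A *wall* of a face $N$ is a codimension-two component of the fixed set in $N$ of a circle in $T$. The next lemma is a version of the familiar splitting argument for boundaries of orbit spaces; compare [Wö].

**Lemma 2.1.** *Let $W,W'$ be disjoint walls of $N$. Put $\rho=\operatorname{dist}_N(W,\cdot)$ and $\ell=\max\rho$. Every unit speed geodesic leaving $W$ orthogonally realizes the distance to $W$ on $[0,\ell]$. The time-$\ell$ geodesic flow is an equivariant diffeomorphism between the unit normal bundles of $W$ and $W'$. Consequently $W'=\rho^{-1}(\ell)$, and a wall is disjoint from at most one other wall.*

*Proof.* Divide $N$ by the circle fixing $W$. The quotient is a non-negatively curved Alexandrov space with $W$ as a boundary component. In such a space the distance to a boundary component is concave (Perelman; see [Sp, Lemma 3.4]).

Let $x\in W'$ be closest to $W$. A shortest geodesic from $x$ to $W$ is normal to $W'$. Rotate it by the circle fixing $W'$, which preserves $W$. This shows that every unit normal vector to $W'$ at $x$ starts a shortest geodesic to $W$. These vectors include antipodal pairs, so by first variation all directional derivatives of $\rho$ at $x$ are non-positive. Concavity gives $\rho(x)=\ell$.

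Thus every point of $W'$ is closest to $W$, and the time-$\ell$ flow embeds the unit normal bundle of $W'$ in that of $W$. Both are closed connected manifolds of the same dimension, so the embedding is onto. All assertions follow. ∎

Assume 2-independence. The fixed components in a 1-face $N_e$ are pairwise disjoint walls, so there are one or two of them. If $q=0$ there are two, since $N_e$ is an orientable surface. The kernel of the action on $N_e$ is $\ker\alpha_e$. We fix a sign for each weight $\alpha_e\in\Lambda=\operatorname{Hom}(T,S^1)$.

Suppose $N_e$ contains two fixed components $F_v,F_w$. The fibres of their unit normal bundles are $T$-orbits. By Lemma 2.1, projection along normal geodesics is therefore a continuous invariant retraction
$$N_e\to F_v\quad\text{which restricts to a diffeomorphism }F_w\to F_v. \tag{1}$$
Since $\Gamma$ is connected, all fixed components are diffeomorphic.

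For the rest of this section assume 3-independence. For $q=1$, the next lemma recovers the classification in [EGS, §4].

**Lemma 2.2.** *The 1-faces in a 2-face form either a cycle of two, three or four grounded 1-faces, or a chain of two or three 1-faces whose two ends are floating.*

*Proof.* These 1-faces are walls, and they meet only in fixed components. Each contains one or two fixed components, and each fixed component lies in exactly two of them. Their union is connected, so they form a cycle or a chain with floating ends. In a cycle of length at least five, or a chain of length at least four, some wall is disjoint from two others. This contradicts Lemma 2.1. ∎

Let $e=vw$ be grounded and let $f\ne e$ be a 1-face at $v$. Define $\nabla_ef$ to be the 1-face at $w$, other than $e$, in the 2-face spanned by $e$ and $f$. Put $\nabla_ee=e$. By Lemma 2.2, the bijection $\nabla_e$ preserves being floating or grounded. Hence $\Gamma$ is $d$-regular, with $k$ floating 1-faces at each vertex.

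The normal representation of $\ker\alpha_e$ along $N_e$ inside the 2-face is constant. Therefore
$$\alpha_{\nabla_ef}\in\pm\alpha_f+\mathbb Z\alpha_e. \tag{2}$$

Form a 2-complex $X$ by attaching a disc to $\Gamma$ along each cycle of Lemma 2.2. Two distinct edges at a vertex lie in exactly one 2-cell. Let $G=\pi_1(X)$, and let $\widetilde\Gamma$ be the labelled 1-skeleton of the universal cover of $X$.

**Proposition 2.3.** *The graph $\widetilde\Gamma$ has at most $2^d$ vertices. Hence $G$ is finite and $|G|\,b(M)\le2^d\,b(F)$.*

*Proof.* We adapt Mulder's counting argument [Mu]. Fix a base vertex, and call the distance from it the *level*. We claim that a vertex $w$ of level $i$ has at least $i$ edges going down one level.

Take one such edge $e=uw$, and let $f$ be an edge going down from $u$. The 2-cell spanned by $e$ and $f$ contains vertices of levels $i$ and $i-2$. So it is a quadrangle, and $\nabla_ef\neq e$ goes down from $w$. The claim follows by induction.

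If $\nu_i$ is the number of vertices of level $i$, counting edges gives $(i+1)\nu_{i+1}\le(d-i)\nu_i$. Thus $\nu_i\le\binom di$. Finally, $b(M)=|V(\Gamma)|\,b(F)$. ∎

In particular, the bound $b(M)\le 2^n$ of [GW] already holds for GKM₃ actions.

## 3. The cohomology ring

Let the action be 2-independent and spherical. Let $a_v$ and $\omega_v$ be the products of the grounded and of the floating weights at $v$, and put $\theta_v=a_v\omega_v$.

The chosen signs of the weights orient the normal bundle of $F_v$, and hence $F_v$ itself. Let $z_v\in H^q(F_v)$ have integral $1$. Since $H^2(F_v)=0$, the equivariant Euler class of the normal bundle is $\theta_v$.

For an edge $e=vw$, the weights at $v$ and those at $w$ each orient the normal bundle of $N_e$. Put $\varepsilon_e=1$ if these orientations agree and $\varepsilon_e=-1$ otherwise. Comparing Euler classes of the normal representation of the identity component of $\ker\alpha_e$ gives
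$$\theta_v/\alpha_e\equiv\varepsilon_e\,\theta_w/\alpha_e\not\equiv0\pmod{\alpha_e}. \tag{3}$$
Let $A=H_T^*(\Gamma)$, and define the $A$-module
$$B=\{(Q_v):\ \omega_v\mid Q_v\text{ for all }v,\quad \alpha_e\mid Q_v+\varepsilon_eQ_w\text{ for all }e=vw\}.$$

**Lemma 3.1.** *Restriction to $M^T$ identifies $H_T^*(M)$ with*
$$A\oplus Bz=\{(P_v+Q_vz_v):P\in A,\ Q\in B\}.$$

For $q=1$ this is a case of He's theorem [He].

*Proof.* By the Chang–Skjelbred lemma it suffices to compute the image of $H_T^*(N_e)$ for each 1-face. The localization formula for integration over $N_e$ gives $\alpha_e\mid Q_v$ in the floating case and $\alpha_e\mid Q_v+\varepsilon_eQ_w$ in the grounded case. In the grounded case, restriction to the identity component of $\ker\alpha_e$ also gives $\alpha_e\mid P_v-P_w$.

Conversely, the image contains $1$. By the Gysin maps of the fixed components, it contains all multiples of $\alpha_e$. In the grounded case, pulling back $z_v$ by (1) gives a class $(z_v,\pm z_w)$, whose sign must be $-\varepsilon_e$. These classes generate all solutions of the divisibility conditions. ∎

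Put $\bar B=B\otimes_S\mathbb Q$, so that $H^*(M)=H^*(\Gamma)\oplus\bar Bz$. The product of two elements of $Bz$ is zero. Integration over $M$ is given by $\sum_vQ_v/\theta_v$, so it vanishes on $A$. Poincaré duality therefore pairs $H^*(\Gamma)$ perfectly with $\bar Bz$. Since $\deg\omega_v\ge2k$, the module $B$ vanishes below degree $2k$. Hence
$$\Gamma\text{ is orientable}\iff B^{2k}\neq0. \tag{4}$$

### Proof of Theorem B

(a)⇒(b). Take $0\ne s\in B^{2k}$. If $s_v\ne0$, then $v$ has valence $d$ and $s_v$ is a scalar multiple of $\omega_v$. No grounded weight at $v$ divides $s_v$, so $s_w\ne0$ at every neighbour $w$. By connectedness this holds at all vertices.

For $Q\in B$, put $P_v=Q_v/s_v\in S$. For an edge $e=vw$,
$$(P_v-P_w)s_v=(Q_v+\varepsilon_eQ_w)-P_w(s_v+\varepsilon_es_w)$$
is divisible by $\alpha_e$. Hence $P\in A$. So $B$ is free over $A$ on $s$. The class $sz$ has degree $m$ and square zero, which gives (b).

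(b)⇒(a). Tensor with $\mathbb Q$ over $S$ and compare top degrees. For odd $q$, this also gives (b)⇒(c).

(c)⇒(a). As $q$ is odd, $H^{\rm odd}(M)=\bar Bz$, and products of odd classes vanish. So $C$ is evenly graded, and $\bar B$ is a cyclic $H^*(\Gamma)$-module. By Nakayama's lemma, $B=As$ for a homogeneous $s$.

The tuple with the single non-zero entry $\theta_v$ lies in $B$. For each edge $e=vw$, so does the tuple with entries $\theta_v/\alpha_e$ at $v$, $-\theta_w/\alpha_e$ at $w$, and zero elsewhere, by (3). Thus $s_v$ divides $\theta_v$ and all the $\theta_v/\alpha_e$, whose greatest common divisor is $\omega_v$. At a vertex of valence $d$ this gives $\deg s=2k$. Now apply (4). ∎

### Proof of Theorem A(1) and A(3)

Now assume 3-independence. By (2) there are unique signs $\eta_e,\lambda_e$ with
$$a_v/\alpha_e\equiv-\eta_e\,a_w/\alpha_e,\qquad \omega_v\equiv\lambda_e\,\omega_w\pmod{\alpha_e}.$$
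By (3), $\varepsilon_e\lambda_e=-\eta_e$.

The *orientation cover* $\widehat\Gamma$ of [GKZ] has vertices $(v,t)$ with $t=\pm1$. Each edge $e=vw$ lifts to edges from $(v,t)$ to $(w,\eta_et)$, labelled $\alpha_e$. The invariant part of $H_T^*(\widehat\Gamma)$ is $A$. The anti-invariant part is
$$A^-=\{(R_v):\ \alpha_e\mid R_v-\eta_eR_w\text{ for all }e=vw\}.$$
If $Q_v=\omega_vR_v$, then $Q_v+\varepsilon_eQ_w\equiv\omega_v(R_v-\eta_eR_w)$ modulo $\alpha_e$. So $B=\omega A^-$.

Let $y$ generate $H^m(S^m)$. Then
$$P\otimes1+R\otimes y\longmapsto(P_v+\omega_vR_vz_v)_v\qquad(P\in A,\ R\in A^-)$$
is the equivariant isomorphism of A(1). Taking invariants commutes with $\otimes_S\mathbb Q$, which gives the ordinary one.

By (4), $\Gamma$ is orientable exactly when $A^-$ has a non-zero element of degree zero. Equivalently, the $\{\pm1\}$-valued cochain $\eta$ is a coboundary.

**Lemma 3.2.** *The cochain $\eta$ is a cocycle on $X$.*

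*Proof.* Let a 2-cell have successive edges $e_i=v_iv_{i+1}$, with weights $\alpha_i$. Let $\beta_i$ be the product of the grounded weights at $v_i$ other than $\alpha_{i-1},\alpha_i$. By (2) there are signs $s_i,s_i'$ with
$$\alpha_{i+1}\equiv s_i\alpha_{i-1},\qquad\beta_{i+1}\equiv s_i'\beta_i\pmod{\alpha_i},$$
and $\eta_{e_i}=-s_is_i'$.

Since $\alpha_i\wedge\alpha_{i+1}=-s_i\,\alpha_{i-1}\wedge\alpha_i\neq0$, we have $\prod(-s_i)=1$. By 3-independence, the $\beta_i$ are non-zero modulo the ideal generated by the plane containing the $\alpha_i$. Hence $\prod s_i'=1$. ∎

Thus $\eta$ defines a character $G\to\{\pm1\}$, which is trivial exactly when $\Gamma$ is orientable. Proposition 2.3 now gives A(3). ∎

The invariant and $\eta$-isotypic parts of $H_T^*(\widetilde\Gamma)$ are $A$ and $A^-$. So, with $G$ acting on $y$ through $\eta$, we also have
$$H^*(M)\cong\big(H^*(\widetilde\Gamma)\otimes H^*(S^m)\big)^G. \tag{5}$$

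## 4. Orientability from K-theory

**Theorem 4.1.** *Let the action be 3-independent, with arbitrary $F$. If $K^*(M)$ has no 2-torsion, then $H^1(X;\mathbb F_2)=0$.*

Together with Lemma 3.2 and Theorem B, this proves Theorem A(2).

For isolated fixed points, integral acyclicity results of this kind were obtained in [AM] assuming that all stabilizers are connected. Restrictions on stabilizers enter there through the Atiyah–Bredon sequence in integral cohomology; see [FP]. We avoid them by running Atiyah's Cohen–Macaulay argument [At, Lecture 7] in K-theory modulo 2. The point is that $R(H)/2$ has Krull dimension $\dim H$, even when $H\subset T$ is disconnected.

*Proof.* Let $\mathfrak m$ be the kernel of the augmentation $R(T)\to\mathbb F_2$. Then $\mathcal R=R(T)_{\mathfrak m}$ is a regular local ring of dimension $r+1$. We use Ischebeck's lemma [Ma, Theorem 17.1]: for non-zero finitely generated $\mathcal R$-modules,
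$$\operatorname{Ext}^i(D,E)=0\quad\text{for } i<\operatorname{depth}E-\dim D. \tag{6}$$
The manifold $M$ is a finite $T$-CW complex, so all modules below are finitely generated. Zero modules satisfy the conclusions we draw from (6) trivially.

**Step 1: $K_T^*(M)_{\mathfrak m}$ is free over $\mathcal R$.** Consider the bundle
$$M\to M\times_T(S^{2l+1})^r\to(\mathbb CP^l)^r.$$
Its spectral sequence in 2-local K-theory has a torsion-free $E_2$-term. By equivariant formality and the Chern character, the abutment has the same rank. So the spectral sequence degenerates, and restriction to the fibre is 2-locally onto.

The Atiyah–Segal theorem [AS, Theorem 2.1] says that $\{K_T^*(M)/I^jK_T^*(M)\}\to\{K_T^*(M\times E^j)\}$ is a pro-isomorphism. Here $I$ is the augmentation ideal and $E^j$ is the $j$-fold join of $T$. In particular, for large $j$, the groups $K_T^*(M)$ and $K_T^*(M\times E^j)$ have the same image in $K_T^*(M\times E^1)=K^*(M)$. Each $E^j$ maps equivariantly to some $(S^{2l+1})^r$. Hence $K_T^*(M)_{\mathfrak m}\to K^*(M)_{(2)}$ is onto.

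Lift a homogeneous basis of $K^*(M)_{(2)}$. Take coordinate subtori $1=T_0\subset\dots\subset T_r=T$, with coordinate characters $t_j$. Suppose the lifts restrict to a basis for $T_{j-1}$. The Gysin sequence then becomes
$$0\to K^*_{T_j}(M)_{\mathfrak m}\xrightarrow{1-t_j}K^*_{T_j}(M)_{\mathfrak m}\to K^*_{T_{j-1}}(M)_{\mathfrak m}\to0 .$$
Apply Nakayama's lemma, first to the module and then to the relations among the lifts. It shows that they form a basis for $T_j$. Induction completes Step 1.

**Step 2: a splitting.** Define a $\mathbb Z/2$-graded equivariant cohomology theory by
$$h^*(Y,Y')=K_T^*\big((Y,Y')\times(\mathbb RP^2,\mathrm{pt})\big)_{\mathfrak m}.$$
It equals $K_T^*(Y,Y')_{\mathfrak m}/2$ whenever $K_T^*(Y,Y')_{\mathfrak m}$ has no 2-torsion. We record three facts.

* For a closed subgroup $H$ with character group $\widehat H$, we have $h^*(T/H)=\mathbb F_2[\widehat H]_{\mathfrak m}$, in degree zero. The ring $\mathbb F_2[\widehat H]$ is finite and free over a Laurent polynomial ring in $\dim H$ variables. So this module has depth and dimension $\dim H$.
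* By induction over cells, $\dim h^*(M,M_i)\le r-i-1$.
* The module $h^*(M)$ is free over $\mathcal R/2$, by Step 1. The module $h^*(M_0)$ is the tensor product of $\mathcal R$ with a finite abelian 2-group, hence an iterated extension of copies of $\mathcal R/2$. Both have depth $r$.

By (6), the map $h^*(M,M_0)\to h^*(M)$ is zero. Thus $E=h^1(M,M_0)$ equals $h^0(M_0)/h^0(M)$, and has depth at least $r-1$.

Since $\dim h^*(M,M_2)\le r-3$, the map $h^1(M,M_2)\to E$ is also zero. The sequence of the triple $(M,M_2,M_0)$ becomes
$$0\to E\to h^1(M_2,M_0)\to D\to0,\qquad\dim D\le r-3.$$
It splits, by (6) with $i=1$. Consequently every $u\in h^1(M_2,M_0)$ can be written as
$$u=\delta x+u',\qquad x\in h^0(M_0),\quad \dim\mathcal Ru'\le r-3. \tag{7}$$

**Step 3: a map to $X$.** We define a continuous invariant map $\phi:M_2\to X$. Send each fixed component and each floating 1-face to its vertex. Send each grounded 1-face to its edge, using the distance function of Lemma 2.1.

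The 1-faces in a given 2-face $N$ are now mapped into a closed 2-cell, an edge or a vertex. Extend the map over $N/T$, with values in that cell, by Tietze's theorem. Distinct 2-faces meet only in $M_1$, so these extensions fit together.

**Step 4: conclusion.** Let $c\in C^1(X;\mathbb F_2)$ be a cellular cocycle. For the non-equivariant version of $h^*$, the exact sequence of $(X,X^1,X^0)$ contains
$$h^1(X,X^0)\to C^1(X;\mathbb F_2)\to C^2(X;\mathbb F_2),$$
where the second map is the cellular coboundary. Lift $c$ to $h^1(X,X^0)$ and pull back by $\phi$. Write the resulting class $u\in h^1(M_2,M_0)$ as in (7).

Let $e=vw$ be an edge and put $H=\ker\alpha_e$. A path in $N_e$ from $F_v$ to $F_w$ gives an equivariant map
$$T/H\times([0,1],\{0,1\})\to(M_2,M_0).$$
The group $h^1$ of the source is $\mathbb F_2[\widehat H]_{\mathfrak m}$, which has depth $r-1$. So $u'$ pulls back to zero, by (6). The class $u$ pulls back to $c(e)\cdot1$. Therefore
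$$c(e)=x_w|_H-x_v|_H,$$
where $x_v\in\mathcal R/2$ is the restriction of $x$ to any point of $F_v$. Applying the augmentation to $\mathbb F_2$ shows that $c$ is a coboundary. ∎

## 5. Proof of Theorem C

Assume 4-independence. Steps 1 and 2 follow the strategy of [GW]. We give the details because $\Gamma$ need not be the graph of a GKM manifold.

**Step 1: the universal cover of $X$.** For distinct edges $e,f$ at a vertex, let $\mu(e,f)\in\{2,3,4\}$ be the length of the 2-cell they span. Transport a third edge around this cell using $\nabla$. By (2), its weight is preserved up to sign modulo $\alpha_e,\alpha_f$. Hence, by 4-independence:

> (H) The edge returns to itself, and the product of the signs in (2) around the cell is $+1$.

Three edges at a vertex lie in a 3-face. Its graph $\Theta$ is connected and 3-valent, and contains the boundary of every 2-cell spanned by its edges. Let $\Sigma^l$ denote the suspension of the simplex $\Delta^{l-1}$, with two vertices, $l$ edges and $l$ facets. We claim that, unless all its 2-cells are quadrangles, $\Theta$ with its 2-cells is the boundary of
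$$\Sigma^3,\qquad\Sigma^2\times\Delta^1,\qquad\Delta^3\qquad\text{or}\qquad\Delta^2\times\Delta^1.$$

Suppose first that $\Theta$ has parallel edges $f,g$. They span a biangle. Let $e,e'$ be the third edges at its two vertices. If $e=e'$, we get $\Sigma^3$. Otherwise the paths $efe'$ and $ege'$ lie in two different 2-cells. So $e$ and $e'$ do not meet, and both cells are quadrangles. Their fourth edges are distinct, since two adjacent edges lie in only one cell. We get $\Sigma^2\times\Delta^1$.

Suppose next that $\Theta$ is simple and has a triangular cell $v_1v_2v_3$. Let $w_i$ be the third neighbour of $v_i$. The other cell along $v_iv_j$ contains the path $w_iv_iv_jw_j$. So either $w_i=w_j$, or this cell is a quadrangle with an edge $w_iw_j$. If $w_1=w_2\ne w_3$, two different cells contain the path $v_3w_3w_1$, which is impossible. Thus the $w_i$ are all equal or all distinct, giving $\Delta^3$ or $\Delta^2\times\Delta^1$. This proves the claim.

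Inspecting these cases, including the one with only quadrangles, gives three facts:

* $\nabla$ preserves $\mu$.
* "$e=f$ or $\mu(e,f)\le3$" is an equivalence relation on the edges at a vertex.
* $\mu$ is constant on pairs within each class.

Fix a vertex. Take a factor $\Sigma^l$ for each class of size $l\ge2$ with $\mu=2$, and a factor $\Delta^l$ for each other class of size $l$. Let $\Pi$ be their product. Its graph also has a connection that preserves $\mu$, and transport around a 2-cell fixes the edges not in that cell.

Choose a $\mu$-preserving bijection from the edges at a vertex of $\Pi$ to the edges at our vertex of $\Gamma$. Continue it along edge paths using the two connections. By (H), continuation around any 2-cell is trivial. The 2-skeleton $\Pi^{(2)}$ is simply connected, so we obtain a map $\Pi^{(2)}\to X$. It is bijective on the edges and on the corners of 2-cells at each vertex, hence is a covering. Thus $\widetilde\Gamma$ is the graph of $\Pi$.

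**Step 2: the manifold $N$.** Let $\widetilde L$ be the group of maps $x:V(\Pi)\to\Lambda$ with $x(v)-x(w)\in\mathbb Z\alpha_e$ for all edges $e=vw$. Let $L$ be its quotient by the constant maps.

Let $D$ be a facet of $\Pi$. At each vertex $v\in D$ exactly one edge is not in $D$; let $x_D(v)$ be its weight, up to sign. Put $x_D(v)=0$ for $v\notin D$. By (H) and the simple connectivity of $D$, the signs can be chosen so that $x_D\in\widetilde L$. We claim:

> (B) For every vertex $v$, the $x_D$ with $v\notin D$ form a $\mathbb Z$-basis of $L$.

There is one such facet for each simplex factor. For $x\in\widetilde L$, orient the edges and write $x(v)-x(w)=c_e\alpha_e$. Adjacent weights are independent, so summing around 2-cells shows the following.

* On a biangle, both $c_e$ vanish.
* On a triangle, if one $c_e$ vanishes, all do.
* On a quadrangle, if two adjacent $c_e$ vanish, all do.

Choose one edge at $v$ from each simplex factor. If $c_e=0$ on these edges, then $c_e=0$ on all edges at $v$, and then on all edges by connectedness. So these coordinates embed $L$ in a free abelian group. The $x_D$ with $v\notin D$ map to its standard basis, up to sign. This proves (B).

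Let $Z$ be the product of a sphere $S^{2l+1}\subset\mathbb C^{l+1}$ for each factor $\Delta^l$, and a sphere $S^{2l}\subset\mathbb C^l\oplus\mathbb R$ for each factor $\Sigma^l$. Its complex coordinates correspond to the facets of $\Pi$, and its quotient by the coordinate torus is $\Pi$.

Let $\widetilde T$ be the torus with character group $\widetilde L$, acting on the coordinate $D$ by $x_D$. Its subtorus $U$ with character group $L$ acts freely, by (B). So $N=Z/U$ is a simply connected manifold with an action of $\widetilde T/U=T$.

Over a vertex $v$ of $\Pi$ lies a fixed point of $N$. Its weights are the $x_D(v)$ with $v\in D$, because evaluation at $v$ identifies $\widetilde L/\langle x_D:v\notin D\rangle$ with $\Lambda$. Over each edge lies an invariant 2-sphere. Over the interior of any larger face, the orbits have dimension at least two, since the weights at a vertex are pairwise independent. Thus the labelled graph of $N$ is $\widetilde\Gamma$.

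The standard Sullivan model of $Z/U$ is pure, with one even and one odd generator for each sphere. Its cohomology is finite-dimensional, so the differentials of the odd generators form a regular sequence. Hence $H^*(N)$ is an evenly graded complete intersection. In particular $N$ is equivariantly formal, and the Chang–Skjelbred lemma gives $H^*(N)\cong H^*(\widetilde\Gamma)$.

The formula in Theorem C now follows from (5). For finite $M^T$ it follows from $H^*(M)=H^*(\Gamma)=H^*(\widetilde\Gamma)^G$.

**Step 3: $G$ is a 2-group.** Suppose $\sigma\in G$ has odd prime order. It preserves the labels, $\nabla$ and $\mu$. So it permutes the factors of $\Pi$, acting by isomorphisms between them, and it permutes the facets. It acts on $\widetilde L$, fixing the constants, with $\sigma x_D=\pm x_{\sigma D}$. As its order is odd, we may choose the signs so that $\sigma x_D=x_{\sigma D}$.

If $\sigma$ fixed a vertex in every factor that it preserves, it would fix a vertex of $\Pi$. A non-trivial deck transformation cannot do this. A preserved factor $\Sigma^l$ has both its vertices fixed. So there is a preserved simplex factor $a_0$ in which $\sigma$ fixes no vertex, and hence no facet.

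Choose a $\sigma$-invariant set $O$ of facets consisting of

* one $\sigma$-orbit from each preserved simplex factor, and
* exactly one facet from each other simplex factor.

For each simplex factor $a$, let $u_a$ be the sum of the $x_D$ over the facets $D\in O$ belonging to $a$. Each sum has an odd number of terms, and $\sigma u_a=u_{\sigma a}$. By (B) and multilinearity, the determinant of the $u_a$ in $L$ is a sum of an odd number of terms $\pm1$. So the $u_a$ form a basis of $L\otimes\mathbb Q$.

Choose a vertex $v$ such that all facets not containing $v$ lie in $O$. Then $u_{\sigma a}(v)=u_a(v)$ for every $a$: this is trivial if $\sigma a=a$, and otherwise both sides vanish. The $u_a$ and the constants span $\widetilde L\otimes\mathbb Q$, so
$$(\sigma x)(v)=x(v)\quad\text{for all }x\in\widetilde L.$$
Now let $D$ be the facet belonging to $a_0$ that does not contain $v$. Then $v\in\sigma D$, so $x_D(v)=0\ne x_{\sigma D}(v)$. This is a contradiction, and $G$ is a 2-group.

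**Step 4: conclusion.** If $K^*(M)$ has no 2-torsion, Theorem 4.1 gives $\operatorname{Hom}(G,\mathbb F_2)=0$. A finite 2-group with this property is trivial. Thus $H^*(M)\cong H^*(N\times S^m)$.

This ring is a free graded-commutative algebra modulo a regular sequence of polynomials in its even generators. In Sullivan's algebra $A_{PL}(M)$, choose cocycles representing the generators and primitives for the relations. They define a quasi-isomorphism from the Koszul complex of this presentation. The same holds for $N\times S^m$. So if $M$ is simply connected, the two spaces have the same rational homotopy type. ∎

## 6. Proof of Theorem D

We modify the example of [EGS, §5.2] and then perform surgery. Let
$$Y=(S^2)^3\times S^{2r-3},\qquad S^2\subset\mathbb C\oplus\mathbb R,\quad S^{2r-3}\subset\mathbb C^{r-2}\oplus\mathbb R^2 .$$
Let $T=T^r$ act on the $r+1$ complex coordinates with weights $t_1,\dots,t_r,\ t_1+\dots+t_r$. Any $r$ of these form a basis of $\Lambda$.

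Let $\tau$ act by the antipodal map on each $S^2$ and by a reflection of $\mathbb R^2$. It is free, preserves orientation and commutes with $T$. Put $M'=Y/\tau$.

The involution negates all four generators of $H^*(Y)$. So $M'$ has Betti numbers $1,3,3,1$ in degrees $0,4,2r-1,2r+3$, and no others. Its fixed set consists of four circles. Hence $M'$ is a non-negatively curved odd GKM$_r$ manifold. Its graph is the antipodal quotient of the graph of the cube, so $d=3$. Since $H^6(\Gamma)=H^6(M')=0$, the graph is non-orientable. By Theorem B, $H^*(M')$ does not split off an odd sphere.

A point of $M'$ can have non-trivial stabilizer only if two complex coordinates vanish, or if the four real coordinates negated by $\tau$ vanish. So the non-free orbits lie in finitely many submanifolds of codimension four.

By general position there is a map from $\mathbb RP^2$ to the free part that induces an isomorphism onto $\pi_1(M')=\mathbb Z/2$. The orbit space of the free part is an orientable manifold of dimension $r+3\ge6$. We may therefore assume that $\mathbb RP^2$ embeds in it. Let $W$ be a closed tubular neighbourhood. The principal $T$-bundle has a section over $\mathbb RP^2$, so we obtain an equivariant embedding $W\times T\subset M'$. The manifold $W$ is rationally acyclic, and $\pi_1(W)\to\pi_1(M')$ is an isomorphism.

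Attach a 2-handle to $W\times[0,1]$ along an interior circle in $W\times\{1\}$ generating $\pi_1(W)$. Call the trace $V_1$ and its new end $W_1$. Both are simply connected, and
$$H_2(W_1;\mathbb Q)\cong H_2(V_1;\mathbb Q)\cong H_2(V_1,W;\mathbb Q)=\mathbb Q .$$
Take twice a class of infinite order in $\pi_2(W_1)=H_2(W_1;\mathbb Z)$. It is represented by an embedded sphere. The normal bundle is trivial, since it has rank at least three and $w_2$ vanishes on the class.

Attach a 3-handle along this sphere. The total trace $V$ has $H_*(V,W;\mathbb Q)=0$. Its new end $W_2$ is simply connected, with $\partial W_2=\partial W$. By Lefschetz duality, $H_*(V,W_2;\mathbb Q)=0$.

Define the closed oriented $T$-manifold
$$M=\big(M'\setminus\operatorname{int}(W\times T)\big)\cup(W_2\times T).$$
Both ends of the cobordism $(M'\times[0,1])\cup(V\times T)$ include as rational homology equivalences. So $H^*(M)\cong H^*(M')$ as rings. The action is unchanged near all non-free orbits. Thus $b(M)=b(M^T)$, and $M$ is odd GKM$_r$ with the same non-orientable graph.

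Finally, the core $\mathbb RP^2\times T$ has codimension $r+1\geq4$. So the complement of $\operatorname{int}(W\times T)$ has fundamental group $\mathbb Z/2$, generated by a loop in $\partial W\times\{1\}$. This loop is null-homotopic in $W_2$, and $\pi_1(\partial W\times T)\to\pi_1(W_2\times T)$ is onto. Van Kampen's theorem gives $\pi_1(M)=1$. ∎
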